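\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\G{\mathbf{G}}
\def\bP{\mathbf{P}}
\def\bS{\mathbf{S}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\cL{\mathcal{L}}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TAF}{\mathrm{TAF}}
\newcommand{\taf}{\mathrm{taf}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\begin{document}
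\baselineskip 14pt

\title{Commutative Ring Spectra of Every fp-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, at every prime $p$ and every height $n$, a connective $\Einf$-ring of fp-type $n$ in the sense of Mahowald--Rezk. Like $ko$ and $tmf$, these rings are commutative and have finitely presented cohomology over the Steenrod algebra. When $p \geq n+2$, we construct examples whose homotopy is even, torsion-free, and finite over $\Z_p[v_1, \ldots, v_n]$, and we determine all of their homotopy groups. By contrast, Lawson and Senger have shown that $\BP\langle n \rangle$ has no $\Einf$-structure for $n \geq 4$. The rings come from Behrens--Lawson's topological automorphic forms on compact unitary Shimura varieties, and their homotopy is controlled by the ampleness of the Hodge bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

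\subsection{Commutative fp spectra}
Many calculations in stable homotopy theory at heights $1$ and $2$ rely on the spectra $ko$ and $tmf$. These are connective $\Einf$-rings, and they are small: their mod $p$ cohomology is finitely presented over the Steenrod algebra. Mahowald--Rezk \cite{mr} call a bounded below $p$-complete spectrum with this finiteness property an \emph{fp spectrum}, and attach to it an integer, its \emph{fp-type}, which measures its chromatic height (see Appendix \ref{sec:fp}). The spectra $H\Z_p$, $ko$ and $tmf$ have fp-types $0$, $1$ and $2$. The notion is also central to the redshift theorem of Hahn--Wilson \cite{hw}; see \cite{lp} for an overview.

At larger heights, commutativity and finiteness have been hard to obtain together. The Lubin--Tate spectra are $\Einf$-rings \cite{gh}, but for $n \geq 2$ their homotopy groups are not finitely generated over $\Z_p$, so their connective covers are not fp. The truncated Brown--Peterson spectrum $\BP\langle n \rangle$ has fp-type $n$ and admits an $\mathbf{E}_3$ form \cite{hw}, but Lawson \cite{lawson-bp} and Senger \cite{senger} proved that it has no $\Einf$ form for $n \geq 4$. Carrick--Hill \cite{ch} recently proved that the connective higher real $K$-theories at $p=2$ are fp, but these are not known to be rings in general. Algebraic K-theory raises the fp-type of $\BP\langle n \rangle$ by one \cite{hw}, but this theorem does not apply to its own output, so commutative inputs of height $2$ lead only to height $3$.

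This leaves the question of whether $\Einf$-rings of fp-type $n$ exist for all $n$. We know of no example in the literature with $n \geq 4$. Here we show that they always exist, and that at large primes they may be taken to be complex orientable.

\subsection{Statement of results}

Fix a prime $p$ and an integer $n \geq 2$. In \S\ref{subsec:all-primes}, we show:

\begin{ithm}\label{t:main}
There is a connective $p$-complete $\Einf$-ring $R$ of fp-type $n$ such that $\pi_* R$ is a finitely generated $\Z_p$-algebra. There is an integer $c \geq 1$ such that, for all sufficiently large $t$, the group $\pi_{2t-1}R$ vanishes and $\pi_{2t}R$ is a free $\Z_p$-module of rank $c\binom{t-1}{n-1}$.
\end{ithm}

The ring $R$ is the connective cover of the spectrum $\TAF$ of topological automorphic forms of Behrens--Lawson \cite{bl}, formed on a compact Shimura variety of type $U(1,n-1)$ with sufficiently small level subgroup.

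This ring may have torsion and odd homotopy in low degrees. At large primes we can bound these degrees and then remove the unwanted classes, which gives a commutative substitute for $\BP\langle n \rangle$. This is done in \S\ref{subsec:even}.

\begin{ithm}\label{t:even}
Suppose that $p \geq n+2$. There is a connective $p$-complete $\Einf$-ring $R$ of fp-type $n$, and an integer $c \geq 1$, such that
\[
\pi_i R \cong
\begin{cases}
\Z_p & \text{if } i = 0,\\
\Z_p^{\,c\binom{t-1}{n-1}} & \text{if } i = 2t \text{ and } t > n,\\
0 & \text{otherwise.}
\end{cases}
\]
In particular, $R$ is complex orientable. The ring $\pi_* R$ is a domain. For any map of homotopy rings $\BP \to R$, the induced map $\Z_p[v_1, \ldots, v_n] \to \pi_* R$ is injective and finite.
\end{ithm}

For rings with these homotopy groups, the bound on $p$ is optimal (Proposition \ref{prop:sharp}). We do not decide whether there are other even $\Einf$-rings of fp-type $n$ at all primes $p \leq n+1$.

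Theorem \ref{t:main} formally implies a connective analogue of chromatic convergence, which we record in \S\ref{subsec:tower}.

\begin{ithm}\label{t:tower}
At every prime, the $p$-complete sphere is the limit of a tower $\cdots \to R_3 \to R_2 \to R_1$ of connective $\Einf$-rings in which $R_n$ has fp-type $n$.
\end{ithm}

The closest earlier work is that of Hill--Lawson \cite{hl} and Lawson \cite{lawson-15}, who obtained connective $\Einf$-rings of height $2$ from Shimura curves of small discriminant. Our setting differs from theirs in two ways. (1) They compute the rings of automorphic forms explicitly. No such description is available in general, and we use only properness and positivity. (2) In dimension $n-1$ there is intermediate coherent cohomology, which may contain $p$-torsion and which we cannot compute. We confine its effect to a range of degrees in which the sphere has no higher homotopy.

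\subsection{Methods}
The deep input is Lurie's realization theorem \cite{lurie}, \cite{davies}, in the form applied to Shimura varieties in \cite{bl}. Given this, the upper bound on the fp-type is a short consequence of properness. It rests on an elementary converse to the fact, found in \cite{mr} and \cite[Theorem 3.1.3]{hw}, that an fp spectrum agrees with its finite chromatic localization in high degrees. The exact fp-type and the homotopy groups are obtained from the ampleness of the Hodge bundle, through the vanishing theorems of Serre and of Deligne--Illusie--Raynaud.

The geometric facts in \S\ref{sec:hodge} are familiar to specialists, and we include proofs for the convenience of topologists. The idea of deleting low-degree homotopy by a pullback along a Postnikov truncation was used at height $2$, to remove $\pi_1$, by Lawson \cite{lawson-15} and Meier \cite{meier}. The general results that we quote are stated in the appendices.

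\medskip
\noindent\textbf{Notation}

We write $\bS$ for the $p$-complete sphere and $\otimes$ for the smash product. Finite spectra are $p$-local. A spectrum is \emph{even} if its odd homotopy groups vanish. For a line bundle $\cL$ we abbreviate $\cL^{\otimes t}$ to $\cL^t$. The Shimura variety $X$ over $\Z_p$ is introduced in \S\ref{sec:shimura}; its special fiber is $Y$ and its $p$-adic completion is $\wh{X}$.

\tableofcontents

\section{Compact unitary Shimura varieties}\label{sec:shimura}

\subsection{The Shimura datum}\label{subsec:datum}
We check that the data required in \cite{bl} can be chosen, for every $p$ and $n$, so that the underlying algebra is a division algebra. Compare \cite[\S I.7]{ht}.

Choose an imaginary quadratic field $F$ in which $p$ splits as $u\bar{u}$, and a second split prime $\ell \neq p$. Let $B$ be the central division algebra over $F$ with invariants $1/n$ and $-1/n$ at the two places above $\ell$, and $0$ elsewhere. It has dimension $n^2$ over $F$. Its corestriction to $\Q$ is trivial, so it has an involution $*$ of the second kind. After conjugating by a suitable symmetric element, we may assume that $*$ is positive.

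The involution interchanges the two factors of $B \otimes \Q_p = B_u \times B_{\bar{u}}$. Choose a maximal order $\cO_B$ whose completions at $u$ and $\bar{u}$ are interchanged by $*$. Then $\cO_B \otimes \Z_{(p)}$ is $*$-stable. Fix a rank one idempotent
\[ \epsilon \in \cO_{B,u} \cong M_n(\Z_p). \]

Identify $(B \otimes \R, *)$ with $M_n(\C)$ and its conjugate transpose. By weak approximation in the $\Q$-vector space $\{\beta \in B : \beta^* = -\beta\}$, we can find such a $\beta$ which is a unit in $\cO_B \otimes \Z_p$, and for which the Hermitian matrix $\sqrt{-1}\,\beta$ has signature $(1,n-1)$. Indeed, both conditions are open and non-empty. The pairing
\[ \langle x, y \rangle = \mathrm{Tr}_{F/\Q}\, \mathrm{Trd}_{B/F}(x \beta y^*) \]
on the left $B$-module $B$ is alternating, satisfies $\langle bx, y \rangle = \langle x, b^*y \rangle$, and is perfect on $\cO_B \otimes \Z_p$. Let $GU$ be its group of $B$-linear similitudes.

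\subsection{The moduli problem}
Let $K \subset GU(\mathbf{A}^{p,\infty})$ be a compact open subgroup. For a locally noetherian $\Z_p$-scheme $S$, let $Sh_K(S)$ be the groupoid of tuples $(A, \iota, \lambda, \eta)$, up to prime-to-$p$ isogeny, where:
\begin{enumerate}
\item $A \to S$ is an abelian scheme of relative dimension $n^2$;
\item $\iota \colon \cO_B \otimes \Z_{(p)} \to \End(A) \otimes \Z_{(p)}$ is an action for which $\epsilon \Lie(A)$ is locally free of rank $1$;
\item $\lambda$ is a prime-to-$p$ polarization, up to scalars, whose Rosati involution induces $*$;
\item $\eta$ is a level $K$ structure.
\end{enumerate}
The sign of $\beta$ is chosen to match condition (2). See \cite[Chapter 6]{bl} for details.

\begin{theorem}[{\cite[\S 5]{kottwitz}, \cite[Theorem 6.6.2, \S 7.3]{bl}}]\label{thm:moduli}
For $K$ sufficiently small, $Sh_K$ is a non-empty smooth scheme of relative dimension $n-1$ over $\Z_p$. Since $B$ is a division algebra, it is projective.
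\end{theorem}

Fix such a $K$, which we take to be neat, and let $X$ be a connected component of $Sh_K$. Thus $X$ is an integral scheme. Let $f \colon A \to X$ be the universal abelian scheme, and put $\Omega_A = f_*\Omega^1_{A/X}$. The $p$-divisible group $\G = \epsilon A[p^\infty]$ has height $n$ and dimension $1$ over $\wh{X}$.

\begin{theorem}[{\cite[Theorem 7.2.4.1]{lan}}]\label{thm:det-ample}
The line bundle $\det \Omega_A$ is ample on $X$.
\end{theorem}

The cited theorem gives ampleness on the minimal compactification. This contains $Sh_K$ as a dense open subscheme, and so equals $Sh_K$ by properness. As the datum is of unitary type, $p = 2$ is allowed in both theorems.

\section{The Hodge line bundle}\label{sec:hodge}

\subsection{De Rham cohomology}
The ring $\cO_B \otimes \Z_p$ acts on the Hodge exact sequence
\[ 0 \to \Omega_A \to H^1_{\mathrm{dR}}(A/X) \to R^1f_*\cO_A \to 0. \]
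Applying $\epsilon$ gives an exact sequence
\begin{equation}\label{e:hodge}
0 \to \omega \to \cH \to \cQ \to 0
\end{equation}
of vector bundles of ranks $1$, $n$ and $n-1$. We call $\omega$ the \textbf{Hodge line bundle}. Over $\wh{X}$ it is the sheaf of invariant differentials of $\G$. Put $\delta = \det \cH$, so that $\det \cQ \cong \delta \otimes \omega^{-1}$.

The Gauss--Manin connection commutes with $\epsilon$, and so restricts to an integrable connection on $\cH$. The resulting Kodaira--Spencer map is an isomorphism \cite[Proposition 2.3.5.2]{lan}:
\begin{equation}\label{e:ks}
\omega \otimes \cQ^\vee \cong \Omega^1_{X/\Z_p}.
\end{equation}

\begin{lemma}\label{lem:bundles}\
\begin{enumerate}
\item The restriction of $\delta^{p-1}$ to $Y$ is trivial.
\item $\det \Omega_A \cong \omega^{2n} \otimes \delta^{-n}$.
\item $\Omega^{n-1}_{X/\Z_p} \cong \omega^n \otimes \delta^{-1}$.
\end{enumerate}
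\end{lemma}

\begin{proof}
(1) Let $\mathrm{Fr}$ be the absolute Frobenius of $Y$. The conjugate filtration on $H^1_{\mathrm{dR}}(A_Y/Y)$ is compatible with $\cO_B/p\cO_B$. Its $\epsilon$-part is an exact sequence
\[ 0 \to \mathrm{Fr}^*\cQ_Y \to \cH_Y \to \mathrm{Fr}^*\omega_Y \to 0. \]
Taking determinants gives $\delta_Y \cong \mathrm{Fr}^*\delta_Y \cong \delta_Y^p$.

(2) By Morita equivalence, the $u$-parts of $\Omega_A$ and of $R^1f_*\cO_A$ are $\omega^{\oplus n}$ and $\cQ^{\oplus n}$. The polarization gives an isomorphism $\Lie(A) \cong \Lie(A^\vee) = R^1f_*\cO_A$ which interchanges $u$ and $\bar{u}$. Hence the $\bar{u}$-part of $\Omega_A = \Lie(A)^\vee$ is $(\cQ^\vee)^{\oplus n}$. Therefore
\[ \det \Omega_A \cong \omega^n \otimes (\det \cQ)^{-n} \cong \omega^{2n} \otimes \delta^{-n}. \]

(3) Take determinants in (\ref{e:ks}).
\end{proof}

\subsection{Positivity}

\begin{prop}\label{prop:vanishing}
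The line bundle $\omega$ is ample on $X$. There is an integer $t_0 \geq n$ such that
\[ H^s(X, \omega^t) = 0 \quad \text{for all } s > 0 \text{ and } t > t_0. \]
If $p \geq n-1$, we may take $t_0 = n$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:det-ample} and Lemma \ref{lem:bundles}, the line bundle
\[ \omega_Y^{2n(p-1)} \cong (\det \Omega_A)_Y^{p-1} \]
is ample. The first two assertions now follow from Theorem \ref{thm:serre}.

Suppose that $p \geq n-1$ and $t > n$. By Lemma \ref{lem:bundles}(3), we have $\omega_Y^t \cong \Omega^{n-1}_Y \otimes \cL$ with $\cL = \omega_Y^{t-n} \otimes \delta_Y$. The bundle $\cL$ is ample, since $\delta_Y$ is torsion. As $Y$ lifts to $\Z_p$ and has dimension at most $p$, Theorem \ref{thm:di} gives $H^s(Y, \omega_Y^t) = 0$ for $s > 0$. The group $H^s(X,\omega^t)/p$ injects into $H^s(Y,\omega_Y^t)$. Since $H^s(X,\omega^t)$ is finitely generated over $\Z_p$, it vanishes by Nakayama's lemma.
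\end{proof}

\subsection{Automorphic forms of large weight}
Define the ring of \textbf{automorphic forms}
\[ M = \bigoplus_{t \geq 0} M_t, \qquad M_t = H^0(X, \omega^t). \]
It is a $p$-torsion-free domain, because $X$ is integral and flat over $\Z_p$. It is a finitely generated $\Z_p$-algebra, because $\omega$ is ample. Let $c$ be the top self-intersection number of $\omega$ on the generic fiber of $X$. Ampleness gives $c \geq 1$.

The following is a case of Hirzebruch's proportionality principle.

\begin{lemma}\label{lem:rank}
For $t > t_0$, the $\Z_p$-module $M_t$ is free of rank $c\binom{t-1}{n-1}$.
\end{lemma}

\begin{proof}
The module is finitely generated and torsion-free. Fix an embedding $\Z_p \subset \C$. By Proposition \ref{prop:vanishing}, the rank is $\chi(X_\C, \omega^t)$.

Let $x = c_1(\omega) \in H^2(X(\C), \Q)$. The rational Chern classes of $\cH$ vanish, since it has an integrable connection. By (\ref{e:hodge}) and (\ref{e:ks}), the tangent bundle is the quotient of $\cH \otimes \omega^{-1}$ by a trivial line bundle. Its total Chern class is thus $(1-x)^n$, and its Todd class is $(x/(e^x-1))^n$. Riemann--Roch and the substitution $y = e^x - 1$ give
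\[ \chi(X_\C, \omega^t) = c \cdot \mathrm{Res}_{x=0} \frac{e^{tx}\,dx}{(e^x-1)^n} = c \cdot \mathrm{Res}_{y=0} \frac{(1+y)^{t-1}\,dy}{y^n} = c\binom{t-1}{n-1}. \qedhere \]
\end{proof}

\section{Topological automorphic forms}\label{sec:taf}

\subsection{The sheaf of $\Einf$-rings}
Lurie's theorem applies to the $p$-divisible group $\G$, with the following result.

\begin{theorem}[{\cite[Theorem 8.1.4, \S 8.3]{bl}; see also \cite{lurie}, \cite{davies}}]\label{thm:sheaf}
There is a sheaf $\cE$ of $\Einf$-rings on the \'etale site of $\wh{X}$ with the following properties.
\begin{enumerate}
\item For an affine formal open $U \subset \wh{X}$, the ring $\cE(U)$ is even, there are natural multiplicative isomorphisms $\pi_{2t}\cE(U) \cong H^0(U, \omega^t)$ for $t \in \Z$, and the formal group of $\cE(U)$ is the formal part of $\G|_U$.
\item There is a descent spectral sequence
\[ H^s(\wh{X}, \omega^t) \Longrightarrow \pi_{2t-s}\, \cE(\wh{X}). \]
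\end{enumerate}
\end{theorem}

\begin{definition}
Let $\TAF = \cE(\wh{X})$, and let $\taf = \tau_{\geq 0}\TAF$ be its connective cover. Both are $\Einf$-rings.
\end{definition}

Choose a finite affine open cover $U_1, \ldots, U_r$ of $\wh{X}$. The intersections $U_I = \bigcap_{i \in I} U_i$ are affine, and descent expresses $\TAF$ as a finite limit:
\begin{equation}\label{e:limit}
\TAF \simeq \lim_{\emptyset \neq I \subset \{1, \ldots, r\}} \cE(U_I).
\end{equation}
In particular, $\TAF$ is $p$-complete.

\subsection{Homotopy groups}

\begin{prop}\label{prop:homotopy}
Each $\pi_i \TAF$ is a finitely generated $\Z_p$-module. It vanishes if $i$ is odd and $i > 2t_0$. The edge map $\pi_{2t}\TAF \to M_t$ is an isomorphism if $t > t_0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:serre}(1), the groups $H^s(\wh{X},\omega^t) = H^s(X,\omega^t)$ are finitely generated. They vanish for $s \geq r$. Hence $\pi_i\TAF$ has a finite filtration whose quotients are finitely generated.

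A term of total degree $2t-s > 2t_0$ has $t > t_0$, so it vanishes unless $s = 0$. For $t > t_0$, any differential leaving $H^0(X,\omega^t)$ lands in a subquotient of some $H^{s}(X,\omega^{t'})$ with $s > 0$ and $t' \geq t$. This group is zero. No differential enters the line $s=0$, and the result follows.
\end{proof}

The edge maps are given by restriction to affine opens, so they are multiplicative.

\subsection{Chromatic height}

\begin{lemma}\label{lem:unit-ideal}
Let $U \subset \wh{X}$ be an affine formal open, and let $E = \cE(U)$. For any map of homotopy rings $\BP \to E$, the images of $p, v_1, \ldots, v_n$ generate the unit ideal of $\pi_*E$.
\end{lemma}

\begin{proof}
Suppose that a prime ideal of $\pi_*E$ contains all of these elements. The formal group law over its residue field has height greater than $n$. But the associated formal group is a fiber of the formal part of $\G$, which has height at most $n$.
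\end{proof}

\begin{prop}\label{prop:acyclic}
If $V$ is a finite spectrum of type $n+1$, then $V \otimes \TAF = 0$.
\end{prop}

\begin{proof}
By (\ref{e:limit}), it suffices to show that $V \otimes E = 0$ for $E$ as in Lemma \ref{lem:unit-ideal}. Since $E$ is even and $p$-local, there is a map of homotopy rings $\BP \to E$. Put $v_0 = p$.

For $0 \leq i \leq n$, the unit of the ring $E[v_i^{-1}]$ factors through $v_i^{-1}\BP$. Hence $E[v_i^{-1}]$ is a retract of $v_i^{-1}\BP \otimes E[v_i^{-1}]$. We have $V \otimes v_i^{-1}\BP = 0$ by Theorem \ref{thm:bousfield}(1). It follows that the $\pi_*E$-module $\pi_*(V \otimes E)$ vanishes after inverting any one of $v_0, \ldots, v_n$. These elements generate the unit ideal, so the module is zero.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Two general constructions}\label{subsec:general}
We first isolate the two topological steps, neither of which involves Shimura varieties. The first produces fp spectra as connective covers. The second changes finitely many homotopy groups of an $\Einf$-ring.

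\begin{prop}\label{prop:criterion}
Let $n \geq 2$, and let $T$ be a spectrum such that:
\begin{enumerate}
\item each $\pi_i T$ is a finitely generated $\Z_p$-module;
\item $V \otimes T = 0$ for every finite spectrum $V$ of type $n+1$;
\item $\rank_{\Z_p} \pi_i T$ is not $O(i^{n-2})$ as $i \to +\infty$.
\end{enumerate}
Then $R = \tau_{\geq 0}T$ is an fp spectrum of fp-type exactly $n$.
\end{prop}

\begin{proof}
By (1), $R$ is $p$-complete. By Theorem \ref{thm:hs}, there are finite spectra $V_j$ of type $j+1$, with $V_0$ the mod $p$ Moore spectrum, and cofiber sequences
\begin{equation}\label{e:moore}
\Sigma^{d_j} V_{j-1} \to V_{j-1} \to V_j, \qquad d_j > 0,
\end{equation}
in which the first map is a $v_j$-self map. By (1) and induction on $j$, each group $\pi_i(V_j \otimes R)$ is a finite $p$-group. Let $l_j(i)$ be its length. Then $l_j(i) = 0$ for $i < 0$.

By (2), we have $V_n \otimes R \simeq \Sigma^{-1} V_n \otimes \tau_{<0}T$. The right side is bounded above, because $V_n$ is finite. Hence $l_n$ has finite support, and $R$ is an fp spectrum of fp-type at most $n$.

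Suppose that the fp-type is less than $n$, so that $l_{n-1}$ has finite support. The sequences (\ref{e:moore}) give $l_{j-1}(i) \leq l_{j-1}(i-d_j) + l_j(i)$, and hence
\[ l_{j-1}(i) \leq \sum_{k \geq 0} l_j(i - kd_j). \]
Thus $l_{n-2}$ is bounded, and descending induction gives $l_j(i) = O(i^{n-2-j})$ for $0 \leq j \leq n-2$. Since $(\pi_iR)/p$ injects into $\pi_i(V_0 \otimes R)$, we obtain
\[ \rank_{\Z_p} \pi_i R \leq l_0(i) = O(i^{n-2}). \]
This contradicts (3).
\end{proof}

Let $R$ be a connective $p$-complete $\Einf$-ring, and let $m \geq 0$. Using the unit $\bS \to R$, form the pullback of $\Einf$-rings
\begin{equation}\label{e:pullback}
R^{[m]} := \tau_{\leq m}\bS \times_{\tau_{\leq m}R} R.
\end{equation}

\begin{lemma}\label{lem:replace}\
\begin{enumerate}
\item The map $\pi_i\bS \to \pi_i R^{[m]}$ is an isomorphism for $i \leq m$, and the map $\pi_i R^{[m]} \to \pi_i R$ is an isomorphism for $i > m$.
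\item If each $\pi_iR$ is finitely generated over $\Z_p$, and $R$ has fp-type $n \geq 1$, then $R^{[m]}$ has fp-type $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $R^{[m]} \to \tau_{\leq m}\bS$ and of $R \to \tau_{\leq m}R$ are both $\tau_{>m}R$. Part (1) follows from the long exact sequences.

In the situation of (2), the fiber of $R^{[m]} \to R$ has finitely many non-zero homotopy groups, each finitely generated over $\Z_p$. Its smash product with any finite spectrum $V$ of positive type therefore has finite total homotopy. Hence, for such $V$, the group $\pi_*(V \otimes R^{[m]})$ is finite if and only if $\pi_*(V \otimes R)$ is finite. Apply this with $V$ of types $n$ and $n+1$.
\end{proof}

\subsection{Existence at all primes}\label{subsec:all-primes}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $R = \taf$. Its homotopy groups in degrees greater than $2t_0$ are as claimed, by Proposition \ref{prop:homotopy} and Lemma \ref{lem:rank}.

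We apply Proposition \ref{prop:criterion} to $T = \TAF$. Conditions (1) and (2) are Propositions \ref{prop:homotopy} and \ref{prop:acyclic}. Condition (3) holds because $c\binom{t-1}{n-1}$ is a polynomial in $t$ of degree $n-1$. Hence $R$ has fp-type $n$.

It remains to prove finite generation. Suppose that $M$ is generated in weights at most $w$, and put $a = t_0+1$. Any monomial in the generators of weight at least $2a+w$ is a product of two monomials of weight at least $a$. The multiplicative edge map identifies $\pi_{2t}R$ with $M_t$ for $t \geq a$, and there is no odd homotopy in this range. Thus $\pi_*R$ is generated by its elements of degree less than $2(2a+w)$, and these form a finitely generated $\Z_p$-module.
\end{proof}

\begin{remark}
The fibers of $\taf^{[m]} \to \TAF$ and $\taf \to \TAF$ are bounded above, and so are $K(n)$-acyclic. All of these rings therefore have the same $K(n)$-localization. It is described in \cite{bl} as the Galois descent of a finite product of Lubin--Tate spectra, indexed by the height $n$ points of $X(\overline{\F}_p)$.
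\end{remark}

\subsection{Even rings at large primes}\label{subsec:even}

\begin{proof}[Proof of Theorem \ref{t:even}]
Take $R = \taf^{[2n]}$. By Theorem \ref{t:main} and Lemma \ref{lem:replace}, this is a connective $p$-complete $\Einf$-ring of fp-type $n$.

\smallskip
\textbf{Homotopy groups:}
By Serre's theorem, $\pi_i\bS = 0$ for $0 < i < 2p-3$. As $p \geq n+2$, we have $2n < 2p-3$, and so $\tau_{\leq 2n}\bS = H\Z_p$. On the other hand, Proposition \ref{prop:vanishing} allows us to take $t_0 = n$. Lemma \ref{lem:replace} and Proposition \ref{prop:homotopy} now show that $R$ is even, and that the edge map is an isomorphism of rings
\begin{equation}\label{e:even}
\pi_*R \cong \Z_p \oplus \bigoplus_{t > n} M_t \subset M,
\end{equation}
with $M_t$ in degree $2t$. The ranks are given by Lemma \ref{lem:rank}, and $\pi_*R$ is a domain because $M$ is. Any even ring spectrum is complex orientable.

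\smallskip
\textbf{Finiteness:}
Fix a map of homotopy rings $\BP \to R$. By (\ref{e:even}), we may regard $v_i$ as a section of $\omega^{p^i-1}$ on $X$. Lemma \ref{lem:unit-ideal}, applied to the composites $\BP \to R \to \cE(U)$, shows that $v_1, \ldots, v_n$ have no common zero on $Y$. As $X$ is proper over $\Z_p$, they have no common zero on $X$.

Choose positive powers $w_i$ of the $v_i$ which all have the same weight $N$. They define a morphism
\[ g \colon X \to \bP^{n-1}_{\Z_p}, \qquad g^*\cO(1) \cong \omega^N. \]
Since $\omega$ is ample and $X$ is proper, $g$ is finite. The decomposition
\[ M = \bigoplus_{j=0}^{N-1} \bigoplus_{k \geq 0} H^0\bigl(\bP^{n-1}_{\Z_p}, (g_*\omega^j)(k)\bigr) \]
and Theorem \ref{thm:serre}(3) show that $M$ is finite over $\Z_p[w_1, \ldots, w_n]$. Hence $M$, and with it the submodule $\pi_*R$, is finite over $\Z_p[v_1, \ldots, v_n]$.

\smallskip
\textbf{Injectivity:}
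The source and target of the finite morphism $g$ are integral of dimension $n$, so $g$ is surjective. Thus no non-zero homogeneous polynomial vanishes at $(w_1, \ldots, w_n)$. The $w_i$ are therefore algebraically independent over $\Q_p$, and so are the $v_i$.
\end{proof}

The next result shows that the homotopy groups in Theorem \ref{t:even} cannot occur for an $\Einf$-ring of fp-type $n$ when $p - 1 \leq n$.

\begin{prop}\label{prop:sharp}
If $R$ is an even connective $p$-complete $\Einf$-ring of fp-type $n \geq 1$, then $\pi_{2p-2}R \neq 0$.
\end{prop}

\begin{proof}
Suppose otherwise, and choose a map of homotopy rings $\BP \to R$. It sends $v_1$ to zero. The left and right units of $\BP_*\BP$ agree on $v_1$ modulo $p$, so $v_1$ is both zero and invertible in $K(1)_*R$. Hence $K(1) \otimes R = 0$. By Theorem \ref{thm:bousfield}(2) and (3), it follows that $V_{n-1}[v^{-1}] \otimes R = 0$, where $v$ is the $v_n$-self map of $V_{n-1}$ in (\ref{e:moore}).

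Since $\pi_*(V_n \otimes R)$ is finite, $v$ acts bijectively on $\pi_*(V_{n-1} \otimes R)$ in high degrees. The vanishing of the telescope therefore implies that $V_{n-1} \otimes R$ is bounded above. Each of its homotopy groups is finite, as $R$ is connective with degreewise finite mod $p$ cohomology. Thus $R$ has fp-type less than $n$, a contradiction.
\end{proof}

\subsection{Application to the sphere}\label{subsec:tower}

\begin{proof}[Proof of Theorem \ref{t:tower}]
Let $A_1$ be $p$-complete connective complex K-theory. For $n \geq 2$, let $A_n$ be the ring of Theorem \ref{t:main}. The product $P_n = A_1 \times \cdots \times A_n$ has fp-type $n$. By Lemma \ref{lem:replace}, so does $R_n = P_n^{[n]}$.

The projections $P_{n+1} \to P_n$ and the natural transformation $\tau_{\leq n+1} \to \tau_{\leq n}$ induce maps of $\Einf$-rings $R_{n+1} \to R_n$ under $\bS$. The map $\pi_i\bS \to \pi_iR_n$ is an isomorphism for all $n \geq i$. The towers of homotopy groups are therefore eventually constant, and the Milnor sequence gives $\bS \simeq \lim_n R_n$.
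\end{proof}

\appendix

\section{Background on fp spectra}\label{sec:fp}

A finite spectrum $V$ has \textbf{type} $j$ if $j$ is the least integer with $K(j)_*V \neq 0$.

\begin{theorem}[\cite{hs}]\label{thm:hs}
A finite spectrum of type $j$ generates the thick subcategory of finite spectra of type at least $j$. If $j \geq 1$, it has a $v_j$-self map of positive degree, whose cofiber has type $j+1$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.2]{mr}}]
For a bounded below $p$-complete spectrum $R$, the following are equivalent:
\begin{enumerate}
\item $H^*(R; \F_p)$ is finitely presented over the Steenrod algebra;
\item $\bigoplus_i \pi_i(V \otimes R)$ is a finite group for some non-zero finite spectrum $V$.
\end{enumerate}
\end{theorem}

Such an $R$ is an \textbf{fp spectrum}. Its \textbf{fp-type} is the least $n$ for which (2) holds with $V$ of type $n+1$. By Theorem \ref{thm:hs}, condition (2) then holds for every $V$ of type at least $n+1$.

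We also use three facts about Bousfield classes. The last two are needed only for Proposition \ref{prop:sharp}.

\begin{theorem}\label{thm:bousfield}\
\begin{enumerate}
\item \textup{(\cite[Theorem 2.1]{ravenel})} The spectra $v_i^{-1}\BP$ and $K(0) \oplus \cdots \oplus K(i)$ have the same Bousfield class.
\item \textup{(\cite{hahn})} A $K(j)$-acyclic $\Einf$-ring is $K(j+1)$-acyclic.
\item \textup{(\cite[Lemma 2.3]{lmmt})} A $K(j)$-acyclic ring spectrum is acyclic for the telescope of a $v_j$-self map of a finite spectrum of type $j$.
\end{enumerate}
\end{theorem}

\section{Background on vanishing theorems}\label{sec:vanishing}

\begin{theorem}[{Serre, Grothendieck; \cite[\S\S 2.2, 2.3, 4.1, 4.7]{ega}}]\label{thm:serre}
Let $Z$ be a projective scheme over $\Z_p$, with $p$-adic completion $\wh{Z}$. Let $\mathcal{F}$ be a coherent sheaf and $\cL$ a line bundle on $Z$.
\begin{enumerate}
\item $H^s(Z,\mathcal{F})$ is a finitely generated $\Z_p$-module, and equals $H^s(\wh{Z},\wh{\mathcal{F}})$.
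\item If $\cL$ is ample on the special fiber, then it is ample.
\item If $\cL$ is ample, then $\bigoplus_{t \geq 0} H^0(Z,\cL^t)$ is a finitely generated $\Z_p$-algebra, over which $\bigoplus_{t \geq 0} H^0(Z,\mathcal{F} \otimes \cL^t)$ is a finite module. Moreover, $H^s(Z,\mathcal{F} \otimes \cL^t) = 0$ for all $s>0$ and all sufficiently large $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Deligne--Illusie, Raynaud; \cite[Corollaire 2.8]{di}}]\label{thm:di}
Let $Z$ be a smooth projective scheme over $\F_p$, of pure dimension $d \leq p$, which lifts to $\Z/p^2\Z$. If $\cL$ is ample, then $H^s(Z, \Omega^d_Z \otimes \cL) = 0$ for all $s > 0$.
\end{theorem}

\end{document}
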